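\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}

\begin{document}

\title{A short proof of the zero--mass limit of stochastic optimal transport
for the Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikami proved that stochastic optimal transport for the Langevin dynamics
converges, as the mass tends to zero, to stochastic optimal transport for
continuous semimartingales. We give a short proof of this theorem, including
the tightness criterion and the convergence of minimizers. The position of
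the particle solves a first order relaxation equation, and one elementary
estimate for this equation controls both the lower and the upper bound.
General costs and costs of polynomial growth are treated together, the
superposition principle is not needed, and two assumptions on the cost are
removed.
\end{abstract}

\section{Introduction}\label{sec:1}

Optimal mass transport asks for the cheapest way to move a probability
distribution $P_0$ on $\R^d$ to another one, $P_1$. If the particles are
shaken by a Brownian motion $W$ and one pays for their drift, one obtains
stochastic optimal transport, or SOT (see \cite{M21,MT,TT}). The model case is
Schr\"odinger's problem
\begin{equation}\label{sch}
\inf\left\{E\left[\int_0^1\frac12|u(t)|^2dt\right]:
dX=u\,dt+dW,\ P^{X(0)}=P_0,\ P^{X(1)}=P_1\right\}.
\end{equation}

The particles in (\ref{sch}) have no inertia. For a particle with mass $m>0$
and friction coefficient $\gamma>0$, the position $X$ and the momentum $Y$ obey
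the Langevin equation
\begin{equation}\label{lan}
dX=\frac1mY\,dt,\qquad
dY=\left(u-\frac{\gamma}{m}Y\right)dt+\sigma(t,Z)\,dW,\qquad Z=(X,Y).
\end{equation}
When $u$ is a given force field, the limit $m\to0$ is the Smoluchowski--Kramers
approximation, of which Nelson gave a pathwise proof \cite[\S10]{Nelson}.
Mikami \cite{M25} introduced the SOT for (\ref{lan}) with prescribed laws of
$X(0)$ and $X(1)$, and proved that its values and its minimizers converge as
$m\to0$. (For the long time behaviour of an entropic problem with the same
constraints, see \cite{CCGR}.) Our purpose is to give a simpler proof of
Mikami's theorem.

We set up the problem for $m>0$ and $m=0$ at once. Fix Borel functions
$\sigma:[0,1]\times\R^{2d}\to\R^{d\times d}$ and
$L:[0,1]\times\R^{2d}\times\R^d\to[0,\infty)$, with $\sigma$ bounded. For
$m\ge0$, an element of $\A^m$ is a continuous adapted process $Z=(X,Y)$ on some
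complete filtered probability space, together with a Brownian motion $W$ and a
progressively measurable control $u$ with integrable paths, such that for
$0\le t\le1$,
\begin{align}
m(X(t)-X(0))&=\int_0^tY(s)ds,\label{e1}\\
\gamma(X(t)-X(0))+Y(t)-Y(0)&=N(t):=U(t)+M(t),\label{e2}
\end{align}
where
\[
U(t):=\int_0^tu(s)ds,\qquad M(t):=\int_0^t\sigma(s,Z(s))dW(s).
\]
If $m>0$, this is (\ref{lan}), and $Z$ is a continuous linear function of
$(Z(0),N)$. If $m=0$, it says that $Y\equiv0$ and
$\gamma\,dX=u\,dt+\sigma(t,X,0)dW$; we then identify $Z=(X,0)$ with $X$.

Let $\A^m(P_0;P_1)$ consist of those $Z\in\A^m$ for which $P^{X(0)}=P_0$ and
$P^{X(1)}=P_1$. For $B\subset\Pp(\R^d)$, let $\A^m(B,P_0;P_1)$ be its subset on
which $P^{Y(0)}\in B$.

\begin{definition}
Let $J(Z):=E[\int_0^1L(t,Z(t);u(t))dt]$ and, with $\inf\emptyset:=\infty$,
\begin{align*}
V^m(B,P_0;P_1)&:=\inf\{J(Z):Z\in\A^m(B,P_0;P_1)\},\qquad m>0,\\
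V^0(P_0,P_1)&:=\inf\{J(X):X\in\A^0(P_0;P_1)\}.
\end{align*}
\end{definition}

The theorem says that $V^m(D^m,P_0;P_1)\to V^0(P_0,P_1)$, together with the
minimizers, if the sets $D^m$ shrink to $\delta_0$ in a suitable way. In
\cite{M25}, the lower bound goes through the Fokker--Planck equation and the
superposition principle of \cite{BRS}. The upper bound uses two approximating
families, the first of which is represented by explicit kernels and estimated
term by term. For the convergence of minimizers, the reader is referred there
to further arguments from \cite{MT}.

Our proof rests on the following observation. Let $m>0$, and let $f$ be either
the constant $1$ or the function $1-e^{-\gamma(1-t)/m}$. In both cases
$f'=-(\gamma/m)(1-f)$, so that $\eta:=\gamma X+fY$ satisfies
\begin{equation}\label{key}
d\eta=f\,dN,\qquad
\frac{d}{dt}(\gamma X)=\frac{\gamma}{mf}\,(\eta-\gamma X),\qquad 0\le t<1.
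\end{equation}
Thus $\gamma X$ relaxes towards $\eta$ at a rate of at least $\gamma/m$. The
distance between them is therefore bounded by its initial value and the modulus
of continuity of $\eta$ (Lemma \ref{lm1}). With the first choice of $f$ this
gives tightness. Since (\ref{e1})--(\ref{e2}) are stable under uniform
convergence, even at $m=0$, the lower bound then follows from a single weak
limit on path space. With the second choice, $\eta(1)=\gamma X(1)$. We make
$\eta/\gamma$ follow a given massless path, and both the terminal constraint and
the convergence of the approximation can be read off from (\ref{key}).

Several ingredients are due to others. The time change and the approximating
controls in section \ref{sec:2.2} are Mikami's. The process $\eta/\gamma$, with
the second choice of $f$, appears in his discussion of duality
\cite[Example 2.1 and the proof of Proposition 2.2]{M25} and, in integral form,
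in the motivation for his construction. What we add is its use in the
relaxation equation. Taking weak limits of a process jointly with its drift
and martingale parts is a standard device (see \cite{Zheng,MT,TT}). We sample
the control at an independent uniform time, which is a probabilistic form of
the Young measure proof of lower semicontinuity \cite{Balder} and a path space
version of the occupation measures in \cite{M21,M25}. No result of \cite{M25} is
used below.

The results are stated in section \ref{sec:2}. Section \ref{sec:3} contains
three lemmas, and section \ref{sec:4} completes the proofs. We use the
following notation throughout.

$\circ$ $P^\xi$ is the law of $\xi$. $\Pp(\R^d)$ is the space of Borel
probability measures on $\R^d$, and $d_{wk}$ is a metric for its weak topology.

$\circ$ Spaces of continuous paths on $[0,1]$ carry the supremum norm
$\|\cdot\|$, and $w(g;\delta):=\sup\{|g(t)-g(s)|:|t-s|\le\delta\}$.

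$\circ$ The symbols $X,Y,u,W,U,M,N$ inherit the index of $Z$.

$\circ$ $T$ is uniformly distributed on $[0,1]$ and independent of the filtered
space in question. Thus $J(Z)=E[L(T,Z(T);u(T))]$.

\section{Main results}\label{sec:2}

We fix $P_0,P_1\in\Pp(\R^d)$ and $m_0>0$. For $r\ge1$ and $R>0$, put
\[
C_{r,R}:=\inf\{|u|^{-r}L(t,z;u):t\in[0,1],\ z\in\R^{2d},\ |u|\ge R\}.
\]
The assumptions below are taken from \cite{M25}. Of the three parts of (A3)
there, we keep only one.

\medskip\noindent
(A1) (i) $\sigma$ is bounded and continuous.
(ii) $C_{1,R}\to\infty$ as $R\to\infty$.
(iii) $L$ is lower semicontinuous.
(iv) $L$ is convex in $u$.

\medskip\noindent
(A2) (i) $\sigma$ is the identity matrix.
(ii) $L$ is continuous.
(iii) For $0<r<1$,
\[
L(t,z;ru)\le r^2L(t,z;u)+(1-r^2)L(t,z;0).
\]
(iv) There are $\varepsilon_0,\Lambda>0$ such that for all $z,z',u$ and
$|t-s|\le\varepsilon_0$,
\begin{equation}\label{comp}
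1+L(t,z;u)\le\Lambda\,(1+L(s,z';u)).
\end{equation}

\noindent
(A3) $L$ is strictly convex in $u$.

\medskip\noindent
(A4) There are $C>0$ and $r_0\ge1$ such that $\lim_{R\to\infty}C_{r_0,R}>0$ and
\[
L(t,z;u+v)\le L(t,z;u)+C|v|\,(|u|^{r_0-1}+|v|^{r_0-1}).
\]

\begin{remark}\label{rk1}
Suppose that (A2) holds.

(i) By iteration, (\ref{comp}) holds for all $s,t\in[0,1]$ with a larger
constant, which we again call $\Lambda$. In particular,
$c_0:=\sup_{t,z}L(t,z;0)<\infty$.

(ii) If (A1, ii) or (A4) also holds, then $L$ grows at least quadratically.
Indeed, in either case $RC_{1,R}\ge c_0+1$ for some $R$. For $|u|>R$ and
$r=R/|u|$, (A2, iii) gives $c_0+1\le L(t,z;ru)\le r^2L(t,z;u)+c_0$, that is,
$L(t,z;u)\ge|u|^2/R^2$. Hence (A1, ii) holds in both cases, and $J(Z)<\infty$
implies $E[\int_0^1|u|^2dt]<\infty$.
\end{remark}

\subsection{Zero--mass limit: lower bound}\label{sec:2.1}

We begin with the problem for a fixed mass.

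\begin{theorem}\label{th1}
Assume (A1, i, ii). Let $m>0$ and let $B\subset\Pp(\R^d)$ be closed. Every
sequence in $\A^m(B,P_0;P_1)$ on which $J$ is bounded is tight. If (A1, iii, iv)
also holds and $V^m(B,P_0;P_1)$ is finite, then it has a minimizer.
\end{theorem}

\begin{theorem}\label{th2}
Assume (A1, i, ii), and let $0<m_n\to0$.

(i) Let $Z_n\in\A^{m_n}(P_0;P_1)$ and $\sup_nJ(Z_n)<\infty$. Then $\{P^{Z_n}\}$
is tight if and only if $Y_n(0)\to0$ in law.

(ii) If $P^{Z_n}$ in (i) converges, then its limit is the law of $(X,0)$ for
some $X\in\A^0(P_0;P_1)$. Under (A1, iii, iv), $X$ can be chosen so that
$J(X)\le\liminf_nJ(Z_n)$.

(iii) Under (A1, iii, iv), if $\sup\{d_{wk}(\delta_0,\nu):\nu\in B_n\}\to0$, then
\[
\liminf_{n\to\infty}V^{m_n}(B_n,P_0;P_1)\ge V^0(P_0,P_1).
\]
\end{theorem}

\subsection{Zero--mass limit: upper bound and convergence}\label{sec:2.2}

For $m>0$ and $0\le t\le1$, let
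\[
f^m(t):=1-e^{-\gamma(1-t)/m},\qquad
\varphi^m(t):=1-\int_t^1f^m(s)^2ds,\qquad \tau^m:=\varphi^m(0).
\]
Then $\varphi^m$ is an increasing homeomorphism of $[0,1]$ onto $[\tau^m,1]$, and
$\tau^m<1$ increases with $m$. Since $1-f^m(s)^2\le2e^{-\gamma(1-s)/m}$,
\begin{equation}\label{phi}
0\le\varphi^m(t)-t=\int_t^1(1-f^m(s)^2)ds\le\tau^m\le\frac{2m}{\gamma}.
\end{equation}

Assume (A2, i). Take $X\in\A^0(P_0;P_1)$, with filtration $(\mathcal F_t)$,
Brownian motion $W$ and control $u$, such that
\begin{equation}\label{int}
\int_0^1f^m(t)\,|u(\varphi^m(t))|\,dt<\infty\quad\text{a.s.},\qquad m>0.
\end{equation}
Take also $\mathcal F_{\tau^m}$--measurable random vectors $\xi^m$, and set
\begin{align}
\beta^m&:=\frac{\gamma(X(\tau^m)-X(0))-f^m(0)\xi^m}{1-\tau^m},\label{beta}\\
u^m(t)&:=f^m(t)\{u(\varphi^m(t))+\beta^m\},\qquad
W^m(t):=\int_0^t\frac{d\,W(\varphi^m(s))}{f^m(s)}.\label{um}
\end{align}
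By L\'evy's theorem, $W^m$ is an $(\mathcal F_{\varphi^m(t)})$--Brownian motion.
In this filtration, let $Z^m\in\A^m$ be the solution of (\ref{e1})--(\ref{e2})
with control $u^m$, noise $W^m$ and initial value $(X(0),\xi^m)$.

\begin{remark}\label{rk2}
Condition (\ref{int}) only says that $u^m$ is integrable, so that $Z^m$ is
defined. It is implicit in \cite[Theorems 2.3 and 2.4]{M25}. It holds whenever
$\int_0^1|u|^2dt<\infty$ a.s., because
$\int_0^1|f^mu(\varphi^m)|^2dt=\int_{\tau^m}^1|u|^2ds$.
\end{remark}

\begin{theorem}\label{th3}
(i) Under (A2, i), $X^m(1)=X(1)$, and hence $Z^m\in\A^m(P_0;P_1)$. If
$\xi^m\to0$ a.s.\ (respectively, in probability) as $m\to0$, then
\[
\|X^m-X\|+\|f^mY^m\|\to0
\]
in the same sense. In particular, $Z^m\to(X,0)$ locally uniformly on $[0,1)$.

(ii) Assume (A2), $J(X)<\infty$, and one of the following:

\quad (a) $\xi^m=\gamma(X(\tau^m)-X(0))/f^m(0)$, that is, $\beta^m=0$;

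\quad (b) (A4) holds, and $E[|\xi^m|^{r_0}]$ is bounded on $(0,m_0]$ and tends
to $0$ as $m\to0$.

\noindent
Then $\sup_{m\le m_0}J(Z^m)<\infty$ and $\limsup_{m\to0}J(Z^m)\le J(X)$.
\end{theorem}

We consider two conditions on sets $D^m\subset\Pp(\R^d)$, $0<m\le m_0$. The first
is for general costs and the second for costs of polynomial growth.

\medskip\noindent
(D1) $D^m$ contains every $\nu\in\Pp(\R^d)$ such that
\[
\int|y|\,\nu(dy)\le\frac{1}{f^m(0)}\inf_{R>0}
\left\{R\tau^m+\frac{V^0(P_0,P_1)+1}{C_{1,R}}+\sqrt{d\,\tau^m}\right\}.
\]

\noindent
(D2) (A4) holds, and $\inf\{\int|y|^{r_0}\nu(dy):\nu\in D^m\}$ is bounded on
$(0,m_0]$ and tends to $0$ as $m\to0$.

\medskip\noindent
The bound in (D1) tends to $0$ with $m$ if (A1, ii) holds and
$V^0(P_0,P_1)<\infty$.

\begin{corollary}\label{co1}
Assume (A1, ii), (A2), $V^0(P_0,P_1)<\infty$, and either (D1) or (D2). Then
$V^m(D^m,P_0;P_1)$ is bounded on $(0,m_0]$, and
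\[
\limsup_{m\to0}V^m(D^m,P_0;P_1)\le V^0(P_0,P_1).
\]
\end{corollary}

The two bounds combine to give the main theorem.

\begin{theorem}[Zero--mass limit]\label{th4}
Assume (A1, ii, iv), (A2), either (D1) or (D2), and
$\sup\{d_{wk}(\delta_0,\nu):\nu\in D^m\}\to0$ as $m\to0$. Then
\begin{equation}\label{main}
\lim_{m\to0}V^m(D^m,P_0;P_1)=V^0(P_0,P_1).
\end{equation}
Suppose further that $V^0(P_0,P_1)<\infty$.

(i) If $D^m$ is closed, then $V^m(D^m,P_0;P_1)$ has a minimizer.

(ii) Let $m_n\to0$, and let $Z_n\in\A^{m_n}(D^{m_n},P_0;P_1)$ be minimizers or,
more generally, satisfy $J(Z_n)-V^{m_n}(D^{m_n},P_0;P_1)\to0$. Then $\{P^{Z_n}\}$
is tight, and each limit point is the law of $(X,0)$ for a minimizer $X$ of
$V^0(P_0,P_1)$.

(iii) Under (A3), the minimizer $X$ is unique in law, and $Z_n\to(X,0)$ in law.
\end{theorem}

\subsection{Controls in feedback form}\label{sec:2.3}

Theorems 2.1 and 2.2 of \cite{M25} also assert that the limit may be replaced by
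a process whose control depends only on the present state. None of the results
above needs this supplement. We obtain it from the mimicking theorem of Brunick
and Shreve \cite{BS}.

\begin{proposition}\label{pp1}
Assume (A1, i, ii). Let $Z_n\in\A^{m_n}(P_0;P_1)$, $m_n>0$, and
$\sup_nJ(Z_n)<\infty$. Suppose that either
\begin{equation}\label{cases}
m_n\equiv m>0,\qquad\text{or}\qquad m_n\to m=0\ \text{ and }\
Y_n(0)\to0\ \text{in law}.
\end{equation}
Then the measures $Q_n:=dt\,P^{(Z_n(t),u_n(t))}(dz\,du)$ are tight. If
$Q_{n_k}\to Q$, then there is $\hat Z\in\A^m(P_0;P_1)$ such that
\[
\hat u(t)=E^Q[u\,|\,t,\hat Z(t)],\qquad
dt\,P^{\hat Z(t)}(dz)=Q(dt\,dz\times\R^d),
\]
and $P^{\hat Y(0)}$ is a limit point of $\{P^{Y_n(0)}\}$. Under (A1, iii, iv),
$J(\hat Z)\le\liminf_kJ(Z_{n_k})$. In particular, the minimizer in Theorem
\ref{th1} can be taken in this form.
\end{proposition}

\begin{remark}
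Theorems \ref{th1}--\ref{th2} and Proposition \ref{pp1} contain Theorems
2.1--2.2 of \cite{M25}, and Theorem \ref{th3} contains Theorems 2.3--2.4 there.
In view of Remark \ref{rk1} (ii), Corollary \ref{co1} and Theorem \ref{th4}
contain Corollaries 2.1--2.6 there. The uniform continuity assumption (A3, i)
and the growth assumption (A3, iii) of \cite{M25} have been dropped, and $X^m$
converges uniformly up to $t=1$. We do not consider the separate discussion of
duality in \cite[section 2.3]{M25}.
\end{remark}

\section{Lemmas}\label{sec:3}

The first lemma is the relaxation estimate. It is important that the rate $a$
may be unbounded.

\begin{lemma}\label{lm1}
Let $g\in C([0,1];\R^d)$ and $\lambda>0$, let $a:[0,1)\to[\lambda,\infty)$ be
continuous, and put $A(t):=\int_0^ta(s)ds$. If $x'=a(g-x)$ on $[0,1)$, then
\[
\left|g(t)-x(t)-e^{-A(t)}(g(0)-x(0))\right|\le2w(g;1/\lambda),\qquad0\le t<1.
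\]
\end{lemma}

\begin{proof}
By variation of constants, the vector on the left equals
\[
e^{-A(t)}(g(t)-g(0))+\int_0^ta(s)e^{-(A(t)-A(s))}(g(t)-g(s))ds.
\]
Write $w=w(g;1/\lambda)$. For $s\le t$,
\[
|g(t)-g(s)|\le(1+\lambda(t-s))w\le(1+A(t)-A(s))w.
\]
The substitution $r=A(t)-A(s)$ now gives the bound
\[
\left\{e^{-A(t)}(1+A(t))+\int_0^{A(t)}e^{-r}(1+r)dr\right\}w=(2-e^{-A(t)})w.
\qedhere
\]
\end{proof}

The next lemma covers a fixed mass and a vanishing mass together.

\begin{lemma}\label{lm2}
Assume (A1, i, ii). Let $Z_n\in\A^{m_n}(P_0;P_1)$, $m_n>0$, satisfy
$c:=\sup_nJ(Z_n)<\infty$ and (\ref{cases}). Put $\Theta_n:=(Z_n,U_n,M_n)$.

(i) The laws of $(T,\Theta_n,u_n(T))$ are tight.

(ii) If $(T,\Theta_n,u_n(T))\to(T,\Theta,\zeta)$ in law, $\Theta=(Z,U,M)$, then
$Z\in\A^m(P_0;P_1)$, with a control $u$ such that $u(T)=E[\zeta\,|\,T,\Theta]$.

(iii) If (A1, iii, iv) also holds in (ii), then
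\[
J(Z)\le E[L(T,Z(T);\zeta)]\le\liminf_{n\to\infty}J(Z_n).
\]
\end{lemma}

\begin{proof}
(i) For large $R$, the definition of $C_{1,R}$ gives
\[
E[|u_n(T)|;|u_n(T)|\ge R]\le\frac{c}{C_{1,R}},\qquad
E[w(U_n;\delta)]\le R\delta+\frac{c}{C_{1,R}}.
\]
Hence $\{u_n(T)\}$ is uniformly integrable and $\{U_n\}$ is tight. As $\sigma$ is
bounded, $E[|M_n(t)-M_n(s)|^4]\le c'|t-s|^2$, so $\{M_n\}$ and $\{N_n\}$ are
tight too. Lemma \ref{lm1}, applied to (\ref{key}) with $f=1$, yields
\begin{equation}\label{Y}
|Y_n(t)-e^{-\gamma t/m_n}Y_n(0)|\le2w(N_n;m_n/\gamma),\qquad0\le t\le1.
\end{equation}
If $m=0$, it follows that $\|Y_n\|\to0$ in law, and then $\{X_n\}$ is tight by
(\ref{e2}). If $m>0$, then (\ref{e2}) and (\ref{Y}) at $t=1$ give
\[
(1-e^{-\gamma/m})|Y_n(0)|\le\gamma|X_n(1)-X_n(0)|+5\|N_n\|.
\]
So $\{(Z_n(0),N_n)\}$ is tight, and so is its continuous image $\{Z_n\}$.

(ii) Equations (\ref{e1})--(\ref{e2}), the laws of $X(0)$ and $X(1)$, and the
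independence of $T$ and $\Theta$ all pass to the limit. It remains to identify
$U$ and $M$. For a bounded continuous function $G$ on path space,
\[
E[G(\Theta_n)U_n(t)]=E[G(\Theta_n)1_{\{T\le t\}}u_n(T)].
\]
The family $\{U_n(t)\}$ is uniformly integrable, since it consists of conditional
expectations of the variables $1_{\{T\le t\}}u_n(T)$. Also $P(T=t)=0$. We may
therefore let $n\to\infty$ on both sides. Writing
$E[\zeta\,|\,T,\Theta]=h(T,\Theta)$, we get
\[
U(t)=E[1_{\{T\le t\}}\zeta\,|\,\Theta]=\int_0^th(s,\Theta)ds.
\]
Thus $U$ is absolutely continuous. Its left derivative $u$, set to $0$ where it
does not exist, is progressively measurable in the augmented filtration of
$\Theta$, and $u(T)=h(T,\Theta)$ a.s.

The processes $M_n$ and $M_nM_n^*-\int_0^\cdot\sigma\sigma^*(s,Z_n(s))ds$ are
martingales. Test their increments against bounded continuous functions of the
past of $\Theta_n$. By the fourth moment bound and the continuity of $\sigma$,
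the resulting identities pass to the limit. So $M$ is a martingale in the
filtration of $\Theta$, with quadratic variation
$\int_0^\cdot\sigma\sigma^*(s,Z(s))ds$. Such a martingale equals
$\int_0^\cdot\sigma(s,Z(s))dW(s)$ for a Brownian motion $W$ on an extension of the
space \cite[Chapter II, Theorem 7.1$'$]{IW}.

(iii) The first inequality is Jensen's inequality given $(T,\Theta)$. The second
holds because $L$ is nonnegative and lower semicontinuous and
$(T,Z_n(T),u_n(T))\to(T,Z(T),\zeta)$ in law.
\end{proof}

The last lemma concerns only the massless problem. Results of this kind are
known (see \cite[Proposition 2.2]{MT}), and the Girsanov argument is the usual
one (see \cite[Proposition 5.3.10]{KS}). We prove it under the present
assumptions.

\begin{lemma}\label{lm3}
Assume (A1, ii), (A2), (A3) and $V^0(P_0,P_1)<\infty$. Then any two minimizers
$X_1,X_2$ of $V^0(P_0,P_1)$ have the same law.
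\end{lemma}

\begin{proof}
Choose between $X_1$ and $X_2$, with their controls and noises, by tossing a fair
coin at time $0$. The resulting process $X$ is a minimizer, and its control $u$
is square integrable by Remark \ref{rk1}. Let $b(t,x)$ be a Borel function,
depending on the path $x$ only through $x(\cdot\wedge t)$, such that
$b(T,X)=E[u(T)\,|\,T,X(\cdot\wedge T)]$. Then
\[
\gamma(X(t)-X(0))-\int_0^tb(s,X)ds=W(t)+\int_0^t(u(s)-b(s,X))ds
\]
is a martingale in the filtration of $X$, and a Brownian motion by L\'evy's
theorem. So $b(\cdot,X)$ is also an admissible control for $X$. By Jensen's
inequality and (A3), it is strictly cheaper than $u$ unless $u=b(\cdot,X)$ a.e.
Hence, for $i=1,2$,
\[
\gamma\,dX_i=b(t,X_i)dt+dW_i,\qquad\int_0^1|b(t,X_i)|^2dt<\infty\quad\text{a.s.}
\]

Let $I_t(x):=\int_0^t|b(s,x)|^2ds$ and $b_k(t,x):=b(t,x)1_{\{I_t(x)<k\}}$. Put
\[
\tilde X:=X_i(0)+\frac1\gamma\left(W_i+\int_0^\cdot b_k(t,X_i)dt\right).
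\]
By Girsanov's theorem, there is an equivalent measure $\tilde P$ under which
$\tilde X(0)$ has law $P_0$ and $\gamma(\tilde X-\tilde X(0))$ is a Brownian motion
independent of it. The paths $\tilde X$ and $X_i$ agree up to the time at which
$I_t(X_i)$ reaches $k$. Therefore $b_k(\cdot,X_i)=b_k(\cdot,\tilde X)$, the events
$\{I_1(X_i)<k\}$ and $\{I_1(\tilde X)<k\}$ coincide, and $X_i=\tilde X$ on them.
For a Borel set $F\subset\{I_1<k\}$, we conclude that
\[
P(X_i\in F)=\tilde E\left[1_F(\tilde X)\exp\left(
\gamma\int_0^1\langle b_k(t,\tilde X),d\tilde X(t)\rangle
-\frac12\int_0^1|b_k(t,\tilde X)|^2dt\right)\right].
\]
The right side does not depend on $i$. Now let $k\to\infty$.
\end{proof}

\section{Proofs of main results}\label{sec:4}

The results of section \ref{sec:2.1} follow directly from Lemma \ref{lm2}.

\begin{proof}[Proof of Theorem \ref{th1}]
Tightness is Lemma \ref{lm2} (i). For existence, apply Lemma \ref{lm2} (ii),
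(iii) to a convergent subsequence of a minimizing sequence. The limit satisfies
$P^{Y(0)}\in B$ because $B$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) Sufficiency is Lemma \ref{lm2} (i). Conversely, let $\{P^{Z_n}\}$ be tight.
Every limit point satisfies (\ref{e1}) with $m=0$, that is, $Y\equiv0$. Hence
$Y_n(0)\to0$ in law.

(ii) By (i), (\ref{cases}) holds. Take a subsequence along which $J(Z_n)$ tends
to its lower limit and $(T,\Theta_n,u_n(T))$ converges in law, and apply Lemma
\ref{lm2} (ii), (iii).

(iii) We may assume that the lower limit is finite. Along a subsequence which
attains it, choose $Z_n\in\A^{m_n}(B_n,P_0;P_1)$ with
$J(Z_n)\le V^{m_n}(B_n,P_0;P_1)+1/n$, and apply (i) and (ii).
\end{proof}

For the upper bound we use (\ref{key}) with $f=f^m$.

\begin{proof}[Proof of Theorem \ref{th3}]
We omit the index $m$ from $f,\varphi,\tau,\xi,\beta$.

(i) Let $\eta:=\gamma X^m+fY^m$. By (\ref{key}), (\ref{um}) and $\varphi'=f^2$,
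\[
d\eta=f\,(u^mdt+dW^m)=\gamma\,d(X\circ\varphi)+\beta\,d\varphi.
\]
By (\ref{beta}), $\eta(0)=\gamma X(\tau)-(1-\tau)\beta$. Consequently
\begin{equation}\label{eta}
\eta(t)=\gamma X(\varphi(t))-(1-\varphi(t))\beta,\qquad0\le t\le1.
\end{equation}
Since $f(1)=0$ and $\varphi(1)=1$, this gives $X^m(1)=X(1)$.

Put $\epsilon:=|\xi|+|\beta|+\gamma w(X;2m/\gamma)$. From (\ref{eta}), (\ref{phi})
and $0\le\varphi'\le1$, both $\|\eta-\gamma X\|$ and $w(\eta;m/\gamma)$ are at most
$\epsilon-|\xi|$. Apply Lemma \ref{lm1} to the second equation in (\ref{key}),
with $a=\gamma/(mf)$ and $\lambda=\gamma/m$. We obtain
\begin{equation}\label{est}
\|fY^m\|=\|\eta-\gamma X^m\|\le|\xi|+2w(\eta;m/\gamma)\le2\epsilon,\qquad
\gamma\|X^m-X\|\le3\epsilon.
\end{equation}
(Equations (\ref{eta}) and (\ref{key}) determine $Z^m$ on $[0,1)$ path by path.
For this version, the exceptional set in (\ref{est}) does not depend on $m$.)
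Finally,
\begin{equation}\label{b2}
(1-\tau)|\beta|\le\gamma w(X;\tau)+|\xi|,
\end{equation}
so $\epsilon\to0$ when $\xi\to0$. Since $f\to1$ locally uniformly on $[0,1)$, this
proves (i).

(ii) In both cases $\xi\to0$ in probability. Let $\psi$ be the inverse of
$\varphi$. We use (A2, iii) with $r=f(t)$, the identity $\int_0^1(1-f^2)dt=\tau$,
the substitution $s=\varphi(t)$ and, in case (b), (A4). This gives
\begin{equation}\label{cost}
J(Z^m)\le E\left[\int_\tau^1L\bigl(\psi(s),Z^m(\psi(s));u(s)\bigr)ds\right]
+c_0\tau+\rho,
\end{equation}
where $\rho=0$ in case (a), and in case (b)
\[
\rho=C\,E\bigl[|\beta||u(T)|^{r_0-1}+|\beta|^{r_0}\bigr].
\]
For $0<s<1$, (\ref{phi}) and (i) show that $\psi(s)\to s$ and that
$Z^m(\psi(s))\to(X(s),0)$ in probability. By Remark \ref{rk1} (i), the integrand
in (\ref{cost}) is at most $\Lambda(1+L(s,X(s),0;u(s)))$, which is integrable.
Since $L$ is continuous, the expectation in (\ref{cost}) is bounded and tends to
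$J(X)$ by dominated convergence.

In case (b), $u(T)\in L^{r_0}$ by (A4) and $J(X)<\infty$, and therefore
$w(X;1)\in L^{r_0}$. By (\ref{b2}) and dominated convergence, $E[|\beta|^{r_0}]$ is
bounded on $(0,m_0]$ and tends to $0$. By H\"older's inequality, the same is true
of $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
Let $0<\varepsilon\le1$, and take $X\in\A^0(P_0;P_1)$ with
$J(X)\le V^0(P_0,P_1)+\varepsilon$. Condition (\ref{int}) holds by Remarks
\ref{rk1} and \ref{rk2}. Under (D1), choose $\xi^m$ as in (a). For every $R>0$,
\[
f^m(0)E[|\xi^m|]=E[|U(\tau^m)+W(\tau^m)|]
\le R\tau^m+\frac{V^0(P_0,P_1)+1}{C_{1,R}}+\sqrt{d\,\tau^m},
\]
so $P^{\xi^m}\in D^m$. Under (D2), choose $\nu^m\in D^m$ whose $r_0$--th moment is
within $m$ of the infimum. Adjoin to $\mathcal F_0$ independent random vectors
$\xi^m$ with laws $\nu^m$, independent of the original space. Then (b) holds. In
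either case $V^m(D^m,P_0;P_1)\le J(Z^m)$. Apply Theorem \ref{th3} (ii) and let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Note that (A2) implies (A1, i, iii). If $V^0(P_0,P_1)=\infty$, then (\ref{main})
follows from Theorem \ref{th2} (iii) alone. Otherwise we add Corollary \ref{co1},
which together with Theorem \ref{th1} also gives (i). In (ii),
$J(Z_n)\to V^0(P_0,P_1)$ and $Y_n(0)\to0$ in law, so the claim follows from
Theorem \ref{th2} (i), (ii). Under (A3), Lemma \ref{lm3} shows that there is only
one limit point, which proves (iii).
\end{proof}

For Proposition \ref{pp1} we quote \cite[Theorem 3.6]{BS}. Let $\mathcal E$ be a
Polish space. Let $\Phi$ be a continuous map which assigns, to $e\in\mathcal E$ and
a continuous path $x$ in $\R^d$ with $x(0)=0$, a continuous path in $\mathcal E$
starting at $e$. Suppose that $\Phi$ is nonanticipative and that
\[
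\Phi_{t+s}(e,x)=\Phi_s(\Phi_t(e,x),x(t+\cdot)-x(t)).
\]
Let $dN=u\,dt+\Sigma\,dW$ with $E[\int_0^1(|u|+|\Sigma\Sigma^*|)dt]<\infty$, and let
$Z=\Phi(Z(0),N)$. Then there are an It\^o process $\hat N$ and an adapted process
$\hat Z=\Phi(\hat Z(0),\hat N)$ such that $P^{\hat Z(t)}=P^{Z(t)}$ for all $t$. For
a.e.\ $t$, the drift and the diffusion matrix of $\hat N$ are $E[u(t)|Z(t)=z]$ and
$E[\Sigma\Sigma^*(t)|Z(t)=z]$, evaluated at $z=\hat Z(t)$.

\begin{proof}[Proof of Proposition \ref{pp1}]
$Q_n$ is the law of $(T,Z_n(T),u_n(T))$, so it is tight by Lemma \ref{lm2} (i).
Pass to a subsequence of $\{n_k\}$ along which $J(Z_{n_k})$ tends to its lower
limit and the convergence in Lemma \ref{lm2} (ii) holds. Then $Q$ is the law of
$(T,Z(T),\zeta)$, and
\[
E[u(T)\,|\,T,Z(T)]=E[\zeta\,|\,T,Z(T)]=E^Q[u\,|\,T,Z(T)].
\]
Apply the quoted theorem to the solution map $\Phi$ of (\ref{e1})--(\ref{e2}), with
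$\mathcal E=\R^{2d}$ if $m>0$ and $\mathcal E=\R^d\times\{0\}$ if $m=0$. The process
$\hat N$ has drift $E^Q[u|t,\hat Z(t)]$ and diffusion matrix
$\sigma\sigma^*(t,\hat Z(t))$. Representing its martingale part as in Lemma
\ref{lm2}, we obtain $\hat Z\in\A^m$ with the same time marginals as $Z$. Under
(A1, iii, iv), Jensen's inequality and Lemma \ref{lm2} (iii) give
$J(\hat Z)\le\int L\,dQ\le\liminf_kJ(Z_{n_k})$.
\end{proof}

\end{document}
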